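\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Super-rigidity and finiteness]{Super-rigidity and finiteness of
holomorphic curves with Lagrangian boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


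\begin{abstract}
  For a generic almost complex structure in dimension at least six,
  every simple holomorphic curve of index zero with Lagrangian boundary
  is shown to be super-rigid.
  We deduce that a Lagrangian of Maslov class zero in a six-manifold
  bounds only finitely many simple curves of bounded area,
  all topological types taken together,
  if the structure admits a reflection near the Lagrangian
  and is generic away from it.
  Unlike for closed curves, genericity is needed even to bound the genus.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{sec:intro}}

Our subject is the set of holomorphic curves bounded by a closed Lagrangian
submanifold $L$ of a closed symplectic manifold $(M,\omega)$
of dimension $2n\geq6$.
Let $\cJ$ be the space of smooth $\omega$-compatible almost complex structures
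with the $C^\infty$-topology.
For $J\in\cJ$ a {\bf $J$-curve} is a non-constant smooth solution of
\[
  u:(\Sigma,\partial\Sigma)\longrightarrow(M,L),
  \qquad du+J(u)\circ du\circ j=0,
\]
taken up to reparametrisation.
Here $(\Sigma,j)$ is a compact connected Riemann surface of any genus
and with any number of boundary circles, possibly none.
The {\bf area} of $u$ is $\int u^*\omega$.
We call $z\in\Sigma$ an {\bf injective point} if $du(z)\neq0$ and
$u^{-1}(u(z))=\{z\}$, and we call $u$ {\bf simple} if such points are dense.
The expected dimension of the moduli space at $u$ is the {\bf index}
\[
  \ind u=(n-3)\chi(\Sigma)+\mu(u),
\]
where $\mu:H_2(M,L)\to\Z$ is the Maslov class.
If $n=3$ and $\mu=0$, as for a special Lagrangian in a Calabi--Yau threefold,
all indices vanish, and one would like to count the simple curves in a given class.
Transversality alone does not make their number finite.
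They might accumulate at a multiple cover,
and their genus might be unbounded.

For closed curves both difficulties have been overcome.
Accumulation at multiple covers is excluded by {\bf super-rigidity},
i.e.\ by injectivity of the normal Cauchy--Riemann operator on every branched cover.
Bryan and Pandharipande \cite{bp} asked whether this property is generic.
After partial results by Eftekhary \cite{eft},
Wendl \cite{wen} proved that it is, see also \cite{dw2}.
Doan and Walpuski \cite{dw1} concluded that a generic symplectic Calabi--Yau
six-manifold has finitely many simple curves in each homology class.
Doan, Ionel and Walpuski \cite{diw} went on to prove
the Gopakumar--Vafa finiteness conjecture.
Very recently Zhang \cite{zha} bounded the genus of a simple closed curve
in terms of its area without any genericity.

The same questions arise for curves with boundary.
They underlie the predictions of Ooguri--Vafa \cite{ov}
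and Labastida--Mari\~no--Vafa \cite{lmv},
the multiple cover computations of Katz--Liu \cite{kl},
and the curve counts of Ekholm--Shende \cite{es}.
To our knowledge neither generic super-rigidity nor finiteness over all
topological types has been established in this case.
The boundary brings new phenomena.
For example, $\C P^1$ slit along $k$ disjoint arcs of $\R P^1$
is a simple curve with $k$ boundary circles whose area does not depend on $k$.
Moreover, a curve need not factor through a simple one, see Lazzarini \cite{laz}.

Zehmisch \cite{zeh} studied such phenomena for discs.
Two sheets with a common arc on $L$ either overlap,
or they {\bf match}, i.e.\ they glue to a sheet without boundary.
Furthermore, the error made by a local modification of a simple disc
can be confined to annuli of injective points,
where a change of $J$ absorbs it.
Matching resembles the reflection we use to control limits of curves of unbounded topology.
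We use absorption on such annuli for a counterexample.

Let $\cN$ be a closed Weinstein neighbourhood of $L$ and let $J_0\in\cJ$.
We write $\cJ(J_0,\cN)$ for the set of all $J\in\cJ$ that equal $J_0$ on $\cN$.
The first result answers the question of Bryan and Pandharipande
for curves with boundary.
Super-rigidity is made precise in Definition \ref{def:sr}.

\begin{thm}
  \label{thm:sr}
  For all $J$ in a comeagre subset of $\cJ$,
  every simple $J$-curve of index zero is embedded and super-rigid.
  The same holds with $\cJ(J_0,\cN)$ in place of $\cJ$.
\end{thm}

We say that $J$ is {\bf real near} $L$ if a neighbourhood of $L$ carries
an anti-holomorphic involution with fixed point set $L$.
Every $L$ admits such $J\in\cJ$.
The complex structure of a K\"ahler manifold is real near any
real analytic Lagrangian.

\begin{thm}
  \label{thm:fin}
  Assume that $n=3$, that $\mu=0$, and that $J_0$ is real near $L$.
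  Then all $J$ in a comeagre subset of $\cJ(J_0,\cN)$ have the following properties:
  \begin{itemize}
  \item[(i)]
    The simple $J$-curves are embedded, super-rigid and pairwise disjoint.
    Every $J$-curve is a cover of one of them.
  \item[(ii)]
    For each $E>0$ only finitely many simple $J$-curves have area at most $E$.
  \item[(iii)]
    For each $E>0$ and all $J'$ in a neighbourhood of $J$ in the whole of $\cJ$,
    the $J'$-curves of area at most $E$ are covers of finitely many embedded ones.
  \end{itemize}
\end{thm}

In particular, in each class of $H_2(M,L)$ the genus and the number of
boundary circles of simple $J$-curves are bounded.

\begin{cor}
  \label{cor:open}
  Assume that $n=3$ and $\mu=0$, and let $E>0$.
  The structures with only finitely many simple curves of area at most $E$
  include an open and $C^0$-dense subset of $\cJ$.
\end{cor}

We do not prove that this subset can be taken $C^\infty$-dense.
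Our last result shows that Zhang's bound has no counterpart for curves with boundary,
not even for embedded curves and structures that are flat near $L$.

\begin{thm}
  \label{thm:ex}
  There is a flat complex three-torus $(M,i)$ with a flat special Lagrangian torus $L$
  such that the following holds.
  Arbitrarily $C^\infty$-close to $i$ there is $J\in\cJ$, equal to $i$ near $L$,
  with embedded $J$-curves $C_k$ of genus $k$ for all $k\geq1$.
  They all represent the same class in $H_2(M,L)$,
  and $C_k\cap L=\partial C_k$ consists of two circles.
\end{thm}

Several tools come from the closed case.
Splitting an operator by representations goes back to Taubes \cite{tau}
and was developed in \cite{eft,wen}.
We quote Wendl's local theorem on Petri's condition
and the interior regularity theorem for holomorphic currents.
Rescaling currents in the normal bundle is the method of \cite{dw1}.

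The plan of the article is as follows.
Section \ref{sec:gp} puts simple curves in general position.
Section \ref{sec:sr} reduces Theorem \ref{thm:sr} to a linear statement,
which is proved in Section \ref{sec:cov}.
In Section \ref{sec:match} we describe limits of curves of arbitrary topology.
Theorem \ref{thm:fin} and Corollary \ref{cor:open} follow in Section \ref{sec:fin}.
Section \ref{sec:ex} contains the construction for Theorem \ref{thm:ex}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Injective points and general position\label{sec:gp}}

This section collects the transversality statements we need.
They are of a familiar kind, cf.\ \cite{ms,es},
but we have to allow $J$ to be frozen near $L$.
Let $\cJ_*$ be either $\cJ$ or $\cJ(J_0,\cN)$,
and accordingly let $O=M$ or $O=M\setminus\cN$.
On $\cN$ the form $\omega$ has a primitive that vanishes on $L$.
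So by Stokes' theorem every curve meets $O$.

A {\bf bundle pair} $(N,F)$ over $\Sigma$ consists of a complex vector bundle $N$
of rank $r$ and a totally real subbundle $F\subset N|_{\partial\Sigma}$ of real rank $r$.
A {\bf Cauchy--Riemann operator} $D$ on it is the sum of a Dolbeault operator and
a smooth real-linear term of order zero.
It acts on sections with boundary values in $F$.
As a map $W^{1,2}_F\to L^2$ it is Fredholm with
\begin{gather}
  \label{eq:rr}
  \ind D=r\chi(\Sigma)+\mu(N,F),
\end{gather}
see \cite[Appendix C]{ms}.
By the Carleman similarity principle, local solutions of $D$
and of its formal adjoint $D^*$ have the unique continuation property.

Cutting off a local solution produces an error on an annulus or a half-annulus.
In \cite{zeh} these consist of injective points,
so that a variation of $J$ can absorb the error.
Ours may be mapped into $\cN$.
The following Runge-type lemma moves the error elsewhere.

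\begin{lem}
  \label{lem:runge}
  Let $B$ be an open disc in the interior of $\Sigma$.
  \begin{itemize}
  \item[(i)]
    The smooth forms with support in $B$ span the cokernel of $D$.
  \item[(ii)]
    Let $\xi_0$ be a solution of $D\xi_0=0$, with boundary values in $F$,
    defined near finitely many points of $\Sigma\setminus\overline B$.
    Near these points $\xi_0$ is a $C^\infty$-limit of
    smooth sections $\xi$ of $(N,F)$ with $D\xi$ supported in $B$.
  \end{itemize}
\end{lem}

\begin{proof}
  A form orthogonal to the image of $D$ and to all forms supported in $B$
  solves the adjoint equation and vanishes on $B$.
  Hence it is zero, which is (i).

  For (ii) take a disc $B'\Subset B$.
  By (i) the operator $D':\xi\mapsto(D\xi)|_{\Sigma\setminus B'}$ maps
  $W^{1,2}_F$ onto $L^2(\Sigma\setminus B')$.
  Let $K$ be a union of small disjoint closed discs and half-discs
  about the given points.
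  Suppose that $f\in L^2(K)$ is orthogonal to $\ker D'$.
  Then there is an $L^2$-form $\theta$, vanishing on $B'$, with
  $\langle f,\xi\rangle=\langle\theta,D\xi\rangle$ for all $\xi\in W^{1,2}_F$.
  It solves $D^*\theta=0$ on the connected set $\Sigma\setminus(K\cup\partial\Sigma)$
  and therefore vanishes there.
  Taking for $\xi$ an extension of $\xi_0|_K$ we get $\langle f,\xi_0\rangle=0$.
  So $\xi_0$ is an $L^2(K)$-limit of elements of $\ker D'$.
  By elliptic estimates the convergence is smooth near the given points.
  The approximating sections are smooth off $\overline{B'}$,
  and we smooth them inside $B$.
\end{proof}

We call a curve {\bf neat} if it is an embedding with $u^{-1}(L)=\partial\Sigma$,
and we identify it with its image $C$.
The linearised Cauchy--Riemann equation induces the {\bf normal operator} $D_C$ on
\[
  N=u^*TM/T\Sigma,\qquad F=u^*TL/T\partial\Sigma.
\]
By \eqref{eq:rr} its index is $\ind u$.
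It is onto precisely if $u$ is a regular point of the moduli space
in which $j$ is allowed to vary.

\begin{prop}
  \label{prop:gp}
  For all $J$ in a comeagre subset of $\cJ_*$,
  the simple $J$-curves of index zero are neat, are pairwise disjoint,
  and have invertible normal operators.
\end{prop}

\begin{proof}
  Let $u$ be a simple $J$-curve, $J\in\cJ_*$, with finitely many marked points.
  Let $D$ be the linearised operator on $(u^*TM,u^*TL)$.
  The injective points form an open dense set.
  So there is an interior disc $B$ whose closure consists of unmarked
  injective points and is mapped into $O$.
  Every smooth $(0,1)$-form supported in $B$ equals $Y(u)\circ du\circ j$
  for some $Y\in T_J\cJ_*$, cf.\ \cite[Lemma 3.2.2]{ms}.
  By Lemma \ref{lem:runge}(i) the map
  \begin{gather}
    \label{eq:univ}
    (\xi,Y)\longmapsto D\xi+Y(u)\circ du\circ j
  \end{gather}
  is onto.

  Near a marked point $z$ take a holomorphic coordinate $s+it$ and a trivialisation.
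  At a boundary point choose them such that the boundary is $\{t=0\}$
  and the boundary condition is $\R^n$.
  Local solutions of $D\xi=0$ realise all pairs $(\xi(z),\partial_s\xi(z))$
  in $\C^n\times\C^n$ at an interior point,
  and all pairs in $\R^n\times\R^n$ at a boundary point.
  Indeed, this is clear for $\bar\partial$,
  and after rescaling $D$ is a small perturbation of $\bar\partial$.
  By Lemma \ref{lem:runge}(ii) the kernel of \eqref{eq:univ} realises a dense
  subspace of these data, simultaneously at all marked points.
  Hence it realises all of them.

  Consequently, each condition below cuts out a submanifold of the expected codimension
  in the universal moduli space of marked simple curves.
  We apply the Sard--Smale theorem and Taubes' argument as in \cite[Chapter 3]{ms}
  to each of the countably many topological types.
  For $J$ in a comeagre set all simple curves are regular,
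  and those of index zero with one of these features form a manifold
  of the indicated dimension:
  \[
  \begin{array}{lclc}
    \text{interior double point}&4-2n,\quad&\text{boundary double point}&2-n,\\
    \text{interior critical point}&2-2n,\quad&\text{boundary critical point}&1-n,\\
    \text{interior point on }L&2-n.\quad&&
  \end{array}
  \]
  These numbers are negative, so the curves are neat.
  Their normal operators are onto and of index zero.

  The interior of a neat curve is a connected, properly embedded surface in $M\setminus L$.
  By unique continuation two different ones meet in a discrete subset of $M\setminus L$.
  So each contains a disc $B$ as above that avoids the other,
  and the same argument applies to the pair.
  Pairs with a common interior point have dimension $4-2n$,
  and pairs with a common boundary point have dimension $2-n$.
  Generically there are none.
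\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Super-rigidity\label{sec:sr}}

Here we reduce Theorem \ref{thm:sr} to a statement about a single bundle pair.
A {\bf cover} of $\Sigma$ is a non-constant holomorphic map
$\pi:(\Sigma',\partial\Sigma')\to(\Sigma,\partial\Sigma)$
with $\Sigma'$ compact and connected.
By the open mapping theorem $\pi^{-1}(\partial\Sigma)=\partial\Sigma'$.
By Schwarz reflection $\pi$ has no critical point on the boundary.
So $\pi$ is a finite covering, branched over finitely many interior points.

\begin{defi}
  \label{def:sr}
  A Cauchy--Riemann operator $D$ on $(N,F)$ is {\bf super-rigid}
  if for every cover $\pi$ the operator $\pi^*D$ on $(\pi^*N,\pi^*F)$ is injective.
  An embedded curve is super-rigid if its normal operator is.
\end{defi}

Fix an open disc $U$ with closure in the interior of $\Sigma$.
Let $\cA$ be the Fr\'echet space of smooth sections of
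$\Hom_\R(N,\Lambda^{0,1}\otimes N)$ that vanish outside $U$.

\begin{prop}
  \label{prop:lin}
  Suppose that $N$ has rank $r\geq2$ and that $\ind D=0$.
  Then $D+A$ is super-rigid for all $A$ in a comeagre subset of $\cA$.
\end{prop}

We defer the proof to Section \ref{sec:cov}.
The perturbations in $\cA$ can be realised geometrically, as in \cite[Section 6]{wen}:

\begin{lem}
  \label{lem:flex}
  Let $C$ be a neat $J$-curve, $J\in\cJ_*$, and suppose that $\overline U\subset C\cap O$.
  There is a continuous map $A\mapsto J^A$ from $\cA$ to $\cJ_*$ with $J^0=J$
  such that $C$ is a $J^A$-curve with normal operator $D_C+A$.
\end{lem}

\begin{proof}
  Use the metric $\omega(\cdot,J\cdot)$ and identify $N$ with $TC^\perp$.
  If $Y$ is a symmetric $J$-antilinear endomorphism field, then
  $J\exp(-JY)=J+Y+O(|Y|^2)$ belongs to $\cJ$.
  If $Y$ vanishes along $C$, the curve stays holomorphic.
  Its normal operator then changes by the normal component of
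  $\eta\mapsto(\nabla_\eta Y)\circ j$.
  Prescribe the block $TC\to N$ of $\nabla_\eta Y$ such that this change is $A$.
  Let the block $N\to TC$ be its transpose and let the other blocks be zero.
  With a tubular neighbourhood and a fixed cut-off function we obtain such a field $Y$,
  supported in $O$ and depending continuously and linearly on $A$.
\end{proof}

Let $C$ be a neat $J$-curve with invertible normal operator.
By the implicit function theorem there are an open neighbourhood $\cV\subset\cJ$ of $J$
and a $C^\infty$-neighbourhood of $C$ that contains exactly one $J'$-curve $C(J')$
for each $J'\in\cV$.
This curve is neat and depends continuously on $J'$.
We call the family $C(J')$ a {\bf branch}.

\begin{proof}[{\bf Proof of Theorem \ref{thm:sr}}]
  The pairs $(J,C)$ as above form a second countable space,
  in which branches are open.
  So countably many branches contain all of them.
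  By Proposition \ref{prop:gp} it suffices to show for one branch
  that $C(J')$ is super-rigid for all $J'\in\cV\cap\cJ_*$ outside a meagre set.

  For $m\geq1$ let $\cB_m$ be the set of $J'\in\cV\cap\cJ_*$
  for which $\pi^*D_{C(J')}$ has a kernel for some cover $\pi$ of the following kind.
  Its degree and its number of branch values are at most $m$,
  and the branch values have distance at least $1/m$ in $M$
  from each other and from the boundary of the curve.

  The set $\cB_m$ is relatively closed.
  To see this let $J_k\in\cB_m$ converge to $J'\in\cV$, with covers $\pi_k$.
  After passing to a subsequence the branch values converge to distinct interior points.
  Choose diffeomorphisms $\phi_k:C(J')\to C(J_k)$ converging to the identity
  that are holomorphic near these points and send them to the branch values of $\pi_k$.
  Only finitely many monodromies can occur.
  So we may assume that $\pi_k=\phi_k\circ\pi$ for a fixed cover $\pi$ of $C(J')$.
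  The pulled-back operators then converge to $\pi^*D_{C(J')}$.
  Since injectivity is an open condition for Fredholm operators, $J'\in\cB_m$.

  By Proposition \ref{prop:lin} with $r=n-1$ and Lemma \ref{lem:flex},
  the set $\cB_m$ has no interior point in $\cJ_*$.
  Hence $\bigcup_m\cB_m$ is meagre.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Covers with symmetry\label{sec:cov}}

We now prove Proposition \ref{prop:lin}.
The point is that each branch value adds two real parameters
but lowers a suitable index by at least $r$.

Let $\pi:\tilde\Sigma\to\Sigma$ be a Galois cover with group $G$
and branch values $z_1,\ldots,z_b$.
Let $g_i$ generate the stabiliser of a point over $z_i$.
For a real orthogonal representation $W$ of $G$ we denote by $D_{\pi,W}$
the operator induced by $\pi^*D$ on the $G$-invariant sections of $\pi^*N\otimes_\R W$
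with boundary values in $\pi^*F\otimes W$.
With an orthonormal basis $w_a$ of $W$,
an invariant section $\sum\eta_a\otimes w_a$ is the same as
an equivariant linear map $w_a\mapsto\eta_a$.
The index formula known for closed surfaces \cite{wen,dw2} remains valid:

\begin{lem}
  \label{lem:index}
  With $W^{g}$ denoting the fixed subspace of $g$, we have
  \[
    \ind D_{\pi,W}=\dim W\cdot\ind D-r\sum_{i=1}^b\codim W^{g_i}.
  \]
\end{lem}

\begin{proof}
  After a homotopy $D$ is complex linear, so that $N$ is holomorphic.
  Away from the $z_i$ let $V$ be the flat bundle associated with $W\otimes\C$,
  and let $V_\R$ be its real subbundle associated with $W$.
  Near a point over $z_i$ write $\pi$ as $z=\zeta^m$.
  Take a basis $e_\ell$ of $W\otimes\C$ consisting of eigenvectors of $g_i$.
  There is a unique $a_\ell\in\{0,\ldots,m-1\}$
  for which $\zeta^{a_\ell}e_\ell$ is invariant under $g_i$.
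  We extend $V$ over $z_i$ by declaring these sections to be a holomorphic frame.

  The invariant holomorphic sections of $\pi^*N\otimes W$ are
  the holomorphic sections of $N\otimes V$.
  The invariant holomorphic one-forms with values in the dual of $W\otimes\C$
  are generated by
  \[
    \zeta^{m-1-a_\ell}\,d\zeta\otimes e_\ell^*
    =\tfrac1m\,dz\otimes(\zeta^{a_\ell}e_\ell)^*.
  \]
  So they are the holomorphic one-forms with values in $V^*$.
  Therefore $D_{\pi,W}$ has the same kernel and, by duality, the same cokernel
  as the Dolbeault operator of $(N\otimes V,F\otimes V_\R)$.
  By \eqref{eq:rr} its index is $\dim W\cdot\ind D+r\mu(V,V_\R)$.

  Since $W$ is orthogonal, $(\det V)^{\otimes2}$ has a non-zero flat section
  away from the $z_i$, which is real along $\partial\Sigma$.
  The Maslov index $\mu(V,V_\R)$ is the number of its zeros minus the number of its poles.
  At $z_i$ it has a pole of order $2\sum_\ell a_\ell$.
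  Because $W$ is real, the non-zero exponents are symmetric under $a\mapsto m-a$.
  In terms of the coordinate $z=\zeta^m$ of $\Sigma$ the order of the pole
  is therefore $\frac2m\sum_\ell a_\ell=\codim W^{g_i}$.
  Thus $\mu(V,V_\R)=-\sum_i\codim W^{g_i}$.
\end{proof}

The following result is local and hence indifferent to the boundary.

\begin{thm}[{Wendl \cite[Section 5.1]{wen}}]
  \label{thm:petri}
  For all $A$ in a comeagre subset of $\cA$ the operator $D+A$ satisfies the
  {\bf local Petri condition} at every $z\in U$.
  That is, the pointwise tensor product defines an injective map
  \[
    \ker_z(D+A)\otimes_\R\ker_z(D+A)^*\longrightarrow
    \Gamma_z\big(N\otimes_\R(\Lambda^{0,1}\otimes N)\big),
  \]
  where $\ker_z$ denotes germs of solutions and $\Gamma_z$ germs of sections at $z$.
\end{thm}

\begin{lem}
  \label{lem:onto}
  Suppose that $D$ satisfies the local Petri condition on $U$,
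  that $W$ is irreducible, and that $0\neq\eta\in\ker D_{\pi,W}$.
  Then the forms $(\pi^*A)\eta$ with $A\in\cA$ span the cokernel of $D_{\pi,W}$.
\end{lem}

\begin{proof}
  Let $\theta=\sum\theta_a\otimes w_a$ be an invariant form
  orthogonal to the image of $D_{\pi,W}$ and to all $(\pi^*A)\eta$.
  Take an evenly covered disc $U'\subset U$ and identify it with one sheet above it.
  On $U'$ we have $D\eta_a=0$ and $D^*\theta_a=0$.
  By invariance all sheets contribute equally to the $L^2$-product.
  Hence $\sum_a\int_{U'}\langle A\eta_a,\theta_a\rangle=0$ for all $A$ supported in $U'$.
  This means that $\sum_a\eta_a(z)\otimes\theta_a(z)=0$ for all $z\in U'$.

  The map $w_a\mapsto\eta_a$ is injective because $W$ is irreducible.
  By unique continuation on $\tilde\Sigma$
  the germs of the $\eta_a$ at a point of $U'$ are linearly independent.
  The local Petri condition now forces the germs of the $\theta_a$ to vanish.
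  Unique continuation gives $\theta=0$.
\end{proof}

\begin{proof}[{\it Proof of Proposition \ref{prop:lin}}]
  Suppose that $D+A$ has a kernel on some cover.
  Then it has one on the Galois closure of that cover.
  Let $W$ be an irreducible subrepresentation of this kernel,
  and divide the cover by the subgroup that acts trivially on $W$.
  The elements of $W$ descend to bounded solutions off a finite set,
  and these singularities are removable.
  So it suffices to make $(D+A)_{\pi,W}$ injective for all Galois covers $\pi$
  and all faithful irreducible $W$.
  For these Lemma \ref{lem:index} gives
  \begin{gather}
    \label{eq:neg}
    \ind(D+A)_{\pi,W}\leq-rb\leq-2b.
  \end{gather}

  The Galois covers fall into countably many families $\pi_p=\phi_p\circ\pi_0$,
  where $p$ ranges over an open set $P\subset\C^b$.
  Here $\phi_p$ is a smooth family of diffeomorphisms of $\Sigma$.
  They are the identity near $\partial\Sigma$,
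  and they are translations in holomorphic charts about the branch values of $\pi_0$.
  The surface $\tilde\Sigma$ carries the complex structure pulled back by $\pi_p$.
  Identifying $\phi_p^*N$ with $N$ we obtain a smooth family of Fredholm operators
  $D_{p,A}=(D+A)_{\pi_p,W}$ between fixed Hilbert spaces.

  Fix such a family, a representation $W$, and a compact set $K\subset P$.
  The set of all $A$ for which $D_{p,A}$ is injective for every $p\in K$ is open.
  By Baire's theorem it remains to prove that it is dense.
  So let $A_0$ be as in Theorem \ref{thm:petri}.
  The set
  \[
    Z=\big\{(p,\eta)\;\big|\;p\in K,\ \|\eta\|=1,\ D_{p,A_0}\eta=0\big\}
  \]
  is compact.
  By Lemma \ref{lem:onto} there is a finite-dimensional subspace $\cA_0\subset\cA$
  such that the map
  \[
    (p,\eta,A)\longmapsto D_{p,A_0+A}\,\eta,
    \qquad p\in P,\ \|\eta\|=1,\ A\in\cA_0,
  \]
  is a submersion on a neighbourhood of $Z\times\{0\}$.
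  By \eqref{eq:neg} its zeros in this neighbourhood form a manifold of dimension
  \[
    \dim\cA_0+2b+\ind D_{p,A_0}-1<\dim\cA_0.
  \]
  The projection of this manifold to $\cA_0$ is a null set.
  By the elliptic estimate the neighbourhood contains all zeros
  with $p\in K$ and $A$ small.
  Hence for almost all small $A\in\cA_0$
  the operator $D_{p,A_0+A}$ is injective for all $p\in K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Matching along the boundary\label{sec:match}}

Gromov's compactness theorem requires a bound on the topology,
so we take limits as currents instead, see \cite{sim} for the terminology.
To understand a limit near the Lagrangian we match it with its mirror image
and afterwards cut the result open again.
For complex analytic curves this kind of reflection goes back to Alexander \cite{ale}.

A {\bf holomorphic cycle} in an almost complex manifold $X$
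is a locally integer rectifiable $2$-current without boundary
whose tangent planes are positively oriented complex lines.
Such a current is semi-calibrated by the fundamental form of a Hermitian metric.
We use the following regularity theorem of De Lellis, Spadaro and Spolaor \cite{dss}.
It extends work of Rivi\`ere and Tian \cite{rt};
see \cite{dw1} for the translation into holomorphic maps.

\begin{thm}
  \label{thm:reg}
  The support of a holomorphic cycle is the image of a proper holomorphic map
  $S\to X$ from a Riemann surface, possibly non-compact and disconnected,
  all of whose points outside a closed discrete set are injective points.
\end{thm}

We refer to this map as the {\bf normalisation} of the support.

\begin{prop}
  \label{prop:cpt}
  Let $\Lambda$ be a properly embedded Lagrangian in a symplectic manifold $(X,\omega)$.
  Let $J$ be tamed by $\omega$ and real near $\Lambda$.
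  Let $J_k$ be almost complex structures defined along a compact set $Y\subset X$
  that converge uniformly to $J$.
  Let $u_k$ be $J_k$-curves in $Y$ with boundary on $\Lambda$ and area at most $E$.
  Then a subsequence of the images converges in the Hausdorff sense
  to a finite union of images of simple $J$-curves with boundary on $\Lambda$,
  each of area at most $E$.
\end{prop}

\begin{proof}
  Fix a $J$-Hermitian metric with fundamental form $\Theta$.
  Let $T_k$ be the current defined by $u_k$,
  and let $\nu_k$ be the push-forward of the induced area measure.
  For large $k$ the form $u_k^*\omega$ dominates a fixed positive multiple
  of the area form.
  So the $\nu_k$ have bounded mass.
  For the same reason the monotonicity lemma \cite[Sections 4.3 and 4.7]{sik} gives
  \begin{gather}
    \label{eq:mono}
    \nu_k\big(B_\rho(x)\big)\geq c\rho^2
  \end{gather}
  for all $x$ in the image of $u_k$ and all $\rho\leq\rho_0$,
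  with $c,\rho_0>0$ independent of $k$.

  No mass concentrates on $\Lambda$.
  Indeed, near $\Lambda\cap Y$ we have $\omega=d\lambda$
  with $|\lambda|\leq c_1\dist(\cdot,\Lambda)$.
  Let $a_k(\delta)$ be the $\nu_k$-measure of the $\delta$-neighbourhood of $\Lambda$.
  Take a cut-off function $\beta$ that is $1$ on this neighbourhood,
  vanishes outside the $2\delta$-neighbourhood, and satisfies $|d\beta|\leq2/\delta$.
  Stokes' theorem gives
  $\int u_k^*(\beta\omega)=-\int u_k^*(d\beta\wedge\lambda)$, whence
  \[
    a_k(\delta)\leq c_2\big(a_k(2\delta)-a_k(\delta)\big).
  \]
  By iteration $a_k(\delta)\to0$ as $\delta\to0$, uniformly in $k$.

  We apply the Federer--Fleming compactness theorem in $X\setminus\Lambda$.
  By the previous paragraph a subsequence of the $T_k$ converges on all of $X$
  to an integer rectifiable current $T$ with no boundary in $X\setminus\Lambda$.
  We may also assume that $\nu_k\to\nu$.
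  The tangent planes of $u_k$ are uniformly close to $J$-complex lines.
  So for test functions $f\geq0$ we get
  \[
    \nu(f)=T(f\Theta)\leq\|T\|(f)\leq\nu(f).
  \]
  Thus $\nu=\|T\|$, and by Wirtinger's inequality
  $T$ is a holomorphic cycle in $X\setminus\Lambda$.
  By \eqref{eq:mono} the images converge to $\spt T$.
  Let $S\to X\setminus\Lambda$ be the normalisation of $\spt T\setminus\Lambda$.

  Let $\sigma$ be the anti-holomorphic involution of a neighbourhood $X'$ of $\Lambda$.
  In $X'$ put $\hat T=T-\sigma_\#T$.
  The tangent planes of both $T$ and $-\sigma_\#T$ are positively oriented complex lines,
  so there is no cancellation.
  For a one-form $\alpha$ with compact support in $X'$ we have
  \[
    \hat T(d\alpha)=\lim_{k\to\infty}
    \int_{\partial\Sigma_k}u_k^*(\alpha-\sigma^*\alpha)=0.
  \]
  Hence $\hat T$ is a holomorphic cycle in $X'$.
  Let $\hat v:\hat S\to X'$ be the normalisation of its support.
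  The involution $\sigma$ lifts to $\hat S$ off a discrete set,
  and by properness the lift extends to an anti-holomorphic involution of $\hat S$.
  Its fixed point set $R$ lies in the compact set $\hat v^{-1}(\Lambda)$,
  so $R$ is a finite union of smooth circles.
  The remaining points of $\hat v^{-1}(\Lambda)$ are double points of $\hat v$,
  so there are only finitely many.

  Cut $\hat S$ open along $R$ to obtain a Riemann surface with boundary.
  The part of $S$ over $X'$ is a union of components of
  $\hat S\setminus\hat v^{-1}(\Lambda)$.
  We replace this part by its closure in the cut surface.
  This adds boundary circles and finitely many points to $S$.
  The resulting surface maps properly and holomorphically onto the compact set $\spt T$,
  with boundary on $\Lambda$.
  It is therefore compact.
  Its components are simple curves of total area at most $T(\omega)\leq E$.
\end{proof}

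%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The finiteness property\label{sec:fin}}

A second application of Proposition \ref{prop:cpt}, this time in a normal bundle,
shows that a super-rigid curve is isolated among curves of arbitrary topology.
In the next lemma only the limit structure has to be real near $L$.

\begin{lem}
  \label{lem:iso}
  Let $J\in\cJ$ be real near $L$, and let $C$ be a neat super-rigid $J$-curve of index zero.
  Let $J_k\to J$ in $\cJ$, and let $u_k$ be $J_k$-curves of bounded area
  whose images converge to $C$.
  Then $u_k$ is a cover of $C(J_k)$ for all large $k$.
\end{lem}

\begin{proof}
  The operator $D_C$ is injective of index zero, so the branch through $C$ is defined.
  As $C(J_k)$ is neat, it suffices to show that it contains the image of $u_k$.
  Suppose that this fails along a subsequence.
  Pull back by diffeomorphisms of $(M,L)$ that converge to the identity
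  and map $C$ to $C(J_k)$.
  We may then assume that $C(J_k)=C$.
  The areas are unchanged, and the new structures $J_k$ still converge to $J$.
  If $C$ is closed, all references to the boundary below are to be omitted.

  Let $\sigma$ be the involution near $L$.
  A thin collar of $\partial C$ in $C$ matches its image under $\sigma$.
  The reflected parametrisation is Lipschitz and holomorphic, hence smooth.
  So $C$ extends to an open embedded $J$-holomorphic surface $C^+$.
  Take a $J$-Hermitian metric that is $\sigma$-invariant near $L$.
  Its exponential map identifies a neighbourhood of $C$
  with a disc bundle in the normal bundle $N\to C^+$.
  In this picture $\sigma$ is fibrewise linear,
  and $L$ is the subbundle $F$ over $\partial C$.

  We first show that $u_k$ does not protrude beyond $N|_C$.
  Let $t$ be a function on $C^+$ with $C=\{t\leq0\}$
  and with $\partial C$ as its regular zero set.
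  We pull it back to $N$.
  Since $L$ is totally real, $\dist(\cdot,L)^2$ is strictly plurisubharmonic near $L$.
  Hence for a large constant $\kappa$ the function
  \[
    h=t+\kappa\dist(\cdot,L)^2
  \]
  is strictly $J_k$-plurisubharmonic on a fixed neighbourhood of $\partial C$
  for all large $k$.
  Choose $\delta>0$ so small that this neighbourhood contains $C\cap\{t\geq-\delta\}$
  and that $h<0$ on $C\cap\{t=-\delta\}$.
  For large $k$ the function $h\circ u_k$ is subharmonic on $\{t\circ u_k\geq-\delta\}$,
  and strictly so where $du_k\neq0$.
  It vanishes on $\partial\Sigma_k$ and is negative where $t\circ u_k=-\delta$.
  By the maximum principle it is non-positive.
  So $t\circ u_k\leq0$, as claimed.

  Next we rescale.
  Let $m_\eps$ be fibrewise multiplication by $\eps$ in $N$.
  In a local trivialisation with coordinates $(x,\eta)$ we have
  \[
    J_k=\begin{pmatrix}a_k&b_k\\c_k&d_k\end{pmatrix},
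    \qquad
    (m_\eps^*J_k)(x,\eta)=
    \begin{pmatrix}a_k&\eps b_k\\ \eps^{-1}c_k&d_k\end{pmatrix}(x,\eps\eta).
  \]
  Here $c_k(x,0)=0$ for $x\in C$.
  The corresponding block of $J$ vanishes along all of $C^+$.
  So $J_\infty=\lim_{\eps\to0}m_\eps^*J$ exists on $N$, and it is real near $F$.
  For any sequence $\eps_k\to0$ we have $m_{\eps_k}^*J_k\to J_\infty$
  uniformly on compact subsets of $N|_C$.
  The structure $J_\infty$ is the linearisation of $J$ along the zero section.
  A map $(\pi,\eta)$ into $N|_C$ is $J_\infty$-holomorphic precisely if
  $\pi$ is holomorphic and $(\pi^*D_C)\eta=0$.

  Along the zero section $J_\infty$ equals $J$.
  After shrinking $C^+$ it is therefore tamed by $\omega$
  on an open disc bundle $X$ of some radius $2\rho$.
  Choose $\eps_k>0$ such that the maximal fibre norm of
  $v_k=m_{\eps_k}^{-1}\circ u_k$ equals $\rho$.
  Then $\eps_k\to0$.
  The maps $v_k$ and $u_k$ are homotopic in $(X,X\cap F)$, so they have the same area.
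  We apply Proposition \ref{prop:cpt} with $\Lambda=X\cap F$
  and with the closed disc bundle of radius $\rho$ over $C$ as $Y$.
  It yields a $J_\infty$-curve $(\pi,\eta)$ in $N|_C$ with boundary on $F$
  and with $\eta\not\equiv0$.

  The map $\pi$ is not constant,
  since a complex vector space contains no compact curve
  whose boundary is empty or lies on a totally real subspace.
  So $\pi$ is a cover of $C$, and $\eta$ is a non-zero element of $\ker\pi^*D_C$.
  This contradicts super-rigidity.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:fin}}]
  Let $J\in\cJ(J_0,\cN)$ satisfy the conclusions of
  Proposition \ref{prop:gp} and Theorem \ref{thm:sr}.
  All curves have index zero.
  So the simple $J$-curves are neat, super-rigid and pairwise disjoint.

  Consider any sequence $J_k\to J$ in $\cJ$ and any $J_k$-curves $u_k$
  of area at most $E$.
  By Proposition \ref{prop:cpt} a subsequence of the images converges
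  to a finite union of simple $J$-curves.
  The limit is connected, so it is a single curve $C$ of area at most $E$.
  By Lemma \ref{lem:iso},
  \begin{gather}
    \label{eq:key}
    u_k\text{ is a cover of }C(J_k)\text{ for infinitely many }k.
  \end{gather}
  For $J_k=J$ and a constant sequence $u_k$ this completes the proof of (i).
  For $J_k=J$ it also excludes an infinite sequence of different simple curves
  of area at most $E$, which is (ii).
  Denote these curves by $C_1,\ldots,C_m$.
  If (iii) failed, there would be $J_k\to J$ and $J_k$-curves $u_k$ of area at most $E$
  that cover none of the $C_\ell(J_k)$.
  This contradicts \eqref{eq:key}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:open}}]
  By Theorem \ref{thm:fin}(iii) it suffices to approximate a given $J\in\cJ$
  uniformly by structures that are real near $L$.
  Choose a Weinstein neighbourhood whose fibres are tangent along $L$
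  to the Lagrangian complement $J(TL)$.
  Fibrewise multiplication by $-1$ is an anti-symplectic involution $\sigma$.
  It preserves the metric $\omega(\cdot,J\cdot)$ at the points of $L$.
  Average this metric over $\sigma$ in a thin neighbourhood of $L$
  and interpolate to the old metric outside.
  Polar decomposition gives a compatible structure that is real near $L$.
  It converges uniformly to $J$ as the neighbourhood shrinks.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Curves of unbounded genus\label{sec:ex}}

The example rests on a configuration that Proposition \ref{prop:gp} rules out generically.
Two annuli match to form a torus, and a third annulus overlaps one of them.
We move the torus so that it crosses the third annulus many times,
and then we resolve the double points.
The second step is McDuff's cut and paste procedure \cite{mcd}
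on annuli of injective points, as in \cite{zeh}.
It was carried out infinitely often within a single surface
by De Lellis, De Philippis and Hirsch \cite{ddh}.

We use the following elementary fact about a K\"ahler manifold $(M,\omega,i)$.

\begin{lem}
  \label{lem:absorb}
  Let $Z$ be a compact subset of an open set $V\subset M$.
  Let $S_\eps$ be properly embedded surfaces in $V$ that are complex outside $Z$.
  Assume that they converge smoothly, with multiplicity one,
  to a properly embedded complex curve as $\eps\to0$.
  For small $\eps$ there are $J_\eps\in\cJ$ making $S_\eps$ holomorphic
  such that $J_\eps-i$ is supported in $V$ and tends to zero in $C^\infty$.
\end{lem}

\begin{proof}
  For small $\eps$ the surface $S_\eps$ is symplectic.
  Along $S_\eps$ define a compatible structure by polar decomposition,
  separately on $TS_\eps$ and on its symplectic complement.
  It has the form $i\exp(-iY_\eps)$ with $Y_\eps$ symmetric and antilinear.
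  The field $Y_\eps$ vanishes outside $Z$ and tends to zero smoothly.
  Extend it by a tubular neighbourhood of fixed width and a cut-off function.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ex}}]
  Let $M$ be the quotient of $\C^3$ by the lattice
  $\Z[i]^3+\Z\cdot(\frac i2,\frac12,0)$, and let $L$ be the image of $\R^3$.
  The tube
  \[
    \big\{(z,w)\;\big|\;z=x+iy\in\C/\Z[i],\ w\in\C^2,\ |w|<\tfrac18\big\}
  \]
  embeds in $M$.
  It meets $L$ in $\big\{y\in\{0,\frac12\},\ w\in\R^2\big\}$.
  Put $w_k=(2^{-k-4},0)\in\R^2$.
  The tubes $V_k=\{|w-w_k|<2^{-k-6}\}$ are pairwise disjoint.
  We build $C_k$ in $V_k$, inside the complex hypersurface
  \[
    w=w_k+\zeta\cdot(1,i),\qquad\zeta\in\C.
  \]
  This hypersurface meets $L$ only where $\zeta=0$ and $y\in\{0,\frac12\}$.

  Let $y$ range over $[-\frac14,\frac34]$.
  Take a cut-off function $\beta(y)$ that equals $1$ on $[-\frac18,\frac58]$
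  and is supported in $(-\frac3{16},\frac{11}{16})$.
  The function
  \[
    f_k(z)=\beta(y)\big(e^{2\pi ik(z-i/4)}-1\big)
  \]
  is smooth on $\C/\Z[i]$.
  In $\{0\leq y\leq\frac12\}$ it has exactly $k$ zeros.
  They are simple and lie on $\{y=\frac14\}$.
  Consider the annulus and the torus
  \[
    A_k=\big\{\zeta=0,\ 0\leq y\leq\tfrac12\big\},
    \qquad
    S_k=\big\{\zeta=\eps f_k(z)\big\},
  \]
  where $\eps>0$ is small.
  We have $A_k\cap L=\partial A_k$ and $S_k\cap L=\emptyset$.
  The two surfaces meet in $k$ ordinary double points.

  Fix $\tau>0$.
  The torus is complex except over the support of $d\beta$.
  This region has a fixed positive distance from $A_k$ and from $L$.
  As $\eps\to0$ the torus converges to a complex one.
  By Lemma \ref{lem:absorb} we can fix $\eps$ such that $S_k$ becomes holomorphic
  after a change of $i$ of $C^k$-norm less than $\tau2^{-k}$.
  The change is supported in $V_k$, close to that region.

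  In a small ball about a double point,
  $\zeta$ and $\zeta-\eps f_k(z)$ are holomorphic coordinates on the hypersurface.
  There we replace $A_k\cup S_k$ by
  \[
    \zeta\big(\zeta-\eps f_k(z)\big)=\delta\gamma,
  \]
  where $\gamma$ is a cut-off function that is supported in the ball
  and equals $1$ near its centre.
  For small $\delta>0$ this is an embedded annulus.
  It is complex outside the shell that supports $d\gamma$.
  In that shell it converges as $\delta\to0$ to two disjoint complex annuli,
  consisting of injective points of $A_k\cup S_k$.
  By Lemma \ref{lem:absorb}, for small $\delta$ a second change of $i$,
  supported in these $k$ balls and of $C^k$-norm less than $\tau2^{-k}$,
  makes the resulting surface $C_k$ holomorphic.

  The surface $C_k$ is connected and embedded, and $C_k\cap L=\partial A_k$.
  It has two boundary circles and Euler characteristic $-2k$, so its genus is $k$.
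  Its class $[A_k]+[S_k]$ does not depend on $k$.
  The changes of $i$ for different $k$ have disjoint supports,
  and they avoid a fixed neighbourhood of $L$.
  Their sum converges in $C^\infty$ and defines $J\in\cJ$
  for which all $C_k$ are holomorphic.
  Finally, $\tau$ is arbitrary, and any finite number of the changes
  can be made as small as we like in any $C^m$-norm.
  Hence $J$ can be taken in any given neighbourhood of $i$.
\end{proof}

\begin{rem}
  All $C_k$ have area $\frac32$.
  They converge as currents to the torus $\{w=0\}$, with multiplicity two on one half
  and multiplicity one on the other, in agreement with Proposition \ref{prop:cpt}.
  The first change of $i$ takes place over the half with a single sheet.
  Such a half exists only because the multiplicity can jump across $L$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
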